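\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\Id}{\boldsymbol{I}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\Bet}{\operatorname{Beta}}
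\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\hyp}{{}_1F_1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\proofstep}[1]{\medskip\noindent$\boldsymbol{#1^o}$.}

\title{The Minimax Risk of Model Discrimination\\ in Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two linear models $\theta_0,\theta_1$ are observed through independent samples whose Gaussian designs have unknown covariances, and a given vector $\theta^*$ equals one of the two. We study the following question:
\begin{quote}
\emph{With how small a probability of error can one tell which model $\theta^*$ is?}
\end{quote}
Ostrovskii, Ndaoud, Javanmard and Razaviyayn bounded the error exponent from both sides. Their bounds differ when the ranks $r_0,r_1$ or the separations $\Delta_0,\Delta_1$ differ, and they asked for this gap to be closed. We determine the minimax error probability itself, within a factor of $25$, for all sample sizes, ranks and separations. The factor tends to one as the separations tend to zero, uniformly in the other parameters. Our test sees the data only through two Newton decrements. It is exactly minimax if and only if each sample has rank one or has size at most its rank. For $\Delta_k\le1$ the sample complexity is therefore of order $\min_k\min\{1/\Delta_k^2,\sqrt{r_k}/\Delta_k\}$, and we also find its sharp constant in high dimension. For unknown noise variances we find the error exponent up to constants, and show that no test beats guessing unless one of the samples is larger than its rank.
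\end{abstract}

\section{Introduction}

A regression model can be recognized from far fewer observations than are needed to learn it. Ostrovskii, Ndaoud, Javanmard and Razaviyayn~\cite{ONJR} built an auditing protocol on this fact. The owner of a model $\theta^*$ receives samples from two populations and reports one goodness-of-fit score for each. From these two numbers an auditor decides which population the model belongs to. This raises two statistical questions: how small the auditor's error can be, and how much is lost by seeing only the scores. We answer both for the Gaussian linear model, the setting of the main results of~\cite{ONJR}.

\paragraph{Problem formulation.}
For $k\in\{0,1\}$ we observe $n_k\ge1$ independent pairs $(x,y)\in\R^d\times\R$ with law
\begin{equation}\label{eq:model}
\Prob_k:\quad x\sim\cN(0,\bSigma_k),\qquad y\,|\,x\sim\cN(x^\top\theta_k,1),
\end{equation}
collected in $(X^{(k)},Y^{(k)})$. The two samples are independent. The vector $\theta_k$ is unknown, and $\bSigma_k$ is an unknown covariance matrix of rank $r_k\ge1$. The \emph{misfit} of the known vector $\theta^*$ on the $k$-th population is $D_k:=\|\bSigma_k^{1/2}(\theta_k-\theta^*)\|^2$. Given separations $\Delta_0,\Delta_1>0$, we test
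\[
\cH_0:\{\theta^*=\theta_0,\ D_1\ge\Delta_1\}\qquad\text{against}\qquad\cH_1:\{\theta^*=\theta_1,\ D_0\ge\Delta_0\}.
\]
The minimax risk over all tests, possibly randomized, is
\[
\cR:=\inf_{\wh T}\Big\{\sup_{\cH_0}\Prob[\wh T=1]+\sup_{\cH_1}\Prob[\wh T=0]\Big\},
\]
where the suprema also run over the covariances.\footnote{Each hypothesis constrains only the population that $\theta^*$ does not fit. If $d\ge r_0+r_1$, imposing $\|\bSigma_k^{1/2}(\theta_1-\theta_0)\|^2\ge\Delta_k$ for both $k$ under both hypotheses leaves our results on $\cR$ unchanged. Indeed, the lower bounds may then use covariances with orthogonal ranges, and the second separation can be set at will without affecting the data.}

\subsection{Overview of contributions, literature and paper organization}

Suppose for the moment that $n_0=n_1$ and $\Delta_k\le1$, and put $N(r,\Delta):=\min\{1/\Delta^2,\sqrt r/\Delta\}$. Theorems~1 and~2 of~\cite{ONJR} place the sample complexity, up to constants, between
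\begin{equation}\label{eq:gap}
N\big(\min\{r_0,r_1\},\max\{\Delta_0,\Delta_1\}\big)\qquad\text{and}\qquad N\big(\max\{r_0,r_1\},\min\{\Delta_0,\Delta_1\}\big).
\end{equation}
Closing this gap is stated there as an open problem. Even when the two ends agree, the error probability is determined only up to a constant in the exponent.

In Section~\ref{sec:basic} we compute the risk $\cB$ of the best test based on the two scores, and prove that
\[
\cB/25\le\cR\le\cB
\]
with no restriction on $n_k$, $r_k$ or $\Delta_k$. We characterize the parameters for which $\cR=\cB$, and show that $\cR/\cB\to1$ as $\Delta_0,\Delta_1\to0$. The answer to the problem in~\eqref{eq:gap} is $\min_kN(r_k,\Delta_k)$, whether or not the covariances are known. Section~\ref{sec:discussion} discusses these results. Section~\ref{sec:adapt} treats unknown separations and unknown noise variances. Section~\ref{sec:lower} explains the lower bound, which is the main technical contribution. Complete proofs are in the appendices. We do not address the extensions to other losses considered in~\cite{ONJR}.

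\paragraph{Related work.}
Separation rates for detecting a signal in one regression sample are well understood~\cite{VV,ITV,CCCTW}. The second-moment computations behind our explicit exponents are standard in that literature. Mukherjee and Sen~\cite{MS} found sharp error exponents for sparse alternatives, with orthogonal or isotropic designs and $n$ large relative to the dimension. With unknown covariance and noise level, Verzelen and Gassiat~\cite{VG} and Kong and Valiant~\cite{KV} proved impossibility results. In particular, \cite{KV} shows that detection needs $cd$ observations for some constant $c$. Theorem~\ref{th:variance} gives the exact threshold and the exponent above it.

Our lower bound is closest to the classical work on the minimaxity of Hotelling's test. The reduction by the triangular group, and the kernel~\eqref{eq:F} to which it leads, are due to Giri, Kiefer and Stein~\cite{GKS}; see~\cite{GK} for the $R^2$ test. Approximate minimaxity was studied in~\cite{LPS}, and exact minimaxity was established by Shalaevskii~\cite{Sh}. In those problems a prior is needed only for one critical value of the statistic. Here the critical value is random, since it comes from the other sample, and exact minimaxity fails in general. We do not use the results of~\cite{LPS,Sh}. The construction in Lemma~\ref{lem:prior} was suggested by Zellner's $g$-prior~\cite{Z}.

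\paragraph{Notations.}
$\bPi_X$ is the projector onto the column space of $X$. We write $(a)_i=a(a+1)\cdots(a+i-1)$ and $\hyp(a;b;z)=\sum_{i\ge0}\frac{(a)_i}{(b)_i\,i!}z^i$. Gamma laws have unit scale, $\Phi$ is the standard normal distribution function, and $\psi'(x)=\sum_{i\ge0}(x+i)^{-2}$. The \emph{affinity} of two densities $p,q$ is $\int\sqrt{pq}$. Finally,
\begin{equation}\label{eq:exponent}
m_k:=\min\{n_k,r_k\},\qquad\ell_k:=\log(1+\Delta_k),\qquad\cE_k:=\min\Big\{n_k\ell_k,\ \frac{n_k^2\ell_k^2}{m_k}\Big\}.
\end{equation}

\section{Well-specified linear models}

\subsection{Basic test and statistical guarantee}\label{sec:basic}

The scores used in~\cite{ONJR} are the rescaled Newton decrements of the two empirical risks at $\theta^*$:
\[
S_k:=\big\|\bPi_{X^{(k)}}(Y^{(k)}-X^{(k)}\theta^*)\big\|^2 .
\]
The law of $S_k$ depends on the unknown parameters only through $D_k$, and it is $\chi^2_{m_k}$ when $D_k=0$. The likelihood ratio of $D_k=\Delta_k$ to $D_k=0$ is the increasing function
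\[
\Lambda_k(s):=(1+\Delta_k)^{-n_k/2}\,\hyp\Big(\frac{n_k}2;\frac{m_k}2;\frac{\Delta_k}{1+\Delta_k}\cdot\frac s2\Big).
\]
We consider the test
\begin{equation}\label{eq:LR}
\wh T=\ind\{\Lambda_0(S_0)\ge\Lambda_1(S_1)\}.\tag{\textsf{LR}}
\end{equation}
It has the smallest risk among all tests based on $(S_0,S_1)$, and this risk is
\[
\cB:=\E\min\big\{\Lambda_0(\chi^2_{m_0}),\Lambda_1(\chi^2_{m_1})\big\},
\]
with independent chi-squared variables (Appendix~\ref{app:law}). Our main result compares it with all tests.

\begin{theorem}\label{th:main}
For all $n_0,n_1,r_0,r_1\ge1$ and $\Delta_0,\Delta_1>0$,
\begin{equation}\label{eq:main}
\max\Big\{\frac1{25},\ 1-\sqrt{2\Delta_0}-\sqrt{2\Delta_1}\Big\}\,\cB\ \le\ \cR\ \le\ \cB .
\end{equation}
Moreover, $\cR=\cB$ if and only if, for each $k\in\{0,1\}$, either $n_k\le r_k$ or $r_k=1$.
\end{theorem}

The next result gives the order of the exponent. Let $\cR_{\bSigma}$ be the minimax risk when the covariances are fixed and known.

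\begin{theorem}\label{th:exponent}
For any covariances of ranks $r_0,r_1$, and with $\cE_k$ as in~\eqref{eq:exponent},
\[
\tfrac12\exp\big(-5(\cE_0+\cE_1)\big)\le\cR_{\bSigma}\le\cR\le\cB\le\exp\big(-(\cE_0+\cE_1)/48\big).
\]
\end{theorem}

\begin{corollary}\label{cor:complexity}
For $0<\delta\le1/4$, let
\[
N_k:=\max\bigg\{\frac{\log(1/\delta)}{\ell_k},\ \min\Big\{\frac{\log(1/\delta)}{\ell_k^2},\frac{\sqrt{r_k\log(1/\delta)}}{\ell_k}\Big\}\bigg\}.
\]
If $n_k\ge48N_k$ for at least one $k$, then $\cR\le\delta$. If $n_k<N_k/20$ for both $k$, then $\cR\ge\cR_{\bSigma}>\delta$.
\end{corollary}

In high dimension, Theorem~\ref{th:main} also gives the sharp constant.

\begin{corollary}\label{cor:sharp}
If $m_k\to\infty$ and $n_k\Delta_k/\sqrt{2m_k}\to z_k\in[0,\infty)$ for $k\in\{0,1\}$, then
\[
\cR\to2\Phi\Big(-\tfrac12\sqrt{z_0^2+z_1^2}\Big).
\]
\end{corollary}

\subsection{Discussion of implications}\label{sec:discussion}

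\paragraph{The better sample determines the complexity.}
By Corollary~\ref{cor:complexity}, it is necessary and sufficient that one of the samples be large enough for its own rank and separation. Both ends of~\eqref{eq:gap} can be polynomially far from this. For example, take $r_0=1$, $\Delta_0=\epsilon^2$, $r_1\ge\epsilon^{-4}$ and $\Delta_1=\epsilon$. Then~\eqref{eq:gap} leaves the range from $\epsilon^{-1}$ to $\epsilon^{-4}$, and the true order is $\epsilon^{-2}$.

\paragraph{The price of non-disclosure.}
The law of $(S_0,S_1)$ is unchanged when $\theta^*,\theta_0,\theta_1$ are translated together. An auditor who sees only these scores therefore cannot locate $\theta^*$. By Theorem~\ref{th:main}, full access to $\theta^*$ and to both samples would reduce the minimax error by a factor of at most $25$, however small that error already is. It would not reduce it at all when $n_k\le r_k$ for both $k$. As soon as $n_k>r_k\ge2$ for some $k$, the gain is strictly positive. We have not optimized the constant $25$, and we have no closed form for $\cR$ in this last case.

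\paragraph{The symmetric case.}
If the sizes, ranks and separations of the two samples agree, then~\eqref{eq:LR} is $\ind\{S_0\ge S_1\}$, which is the test proposed in~\cite{ONJR}. That test is thus minimax within a factor of $25$, simultaneously for all $\Delta$. For $n\le r$ it is exactly minimax, and $\cR=2\Prob[F_{n,n}\ge1+\Delta]$, where $F_{n,n}$ has Fisher's $F$ distribution.

\subsection{Adaptation to unknown separations and noise levels}\label{sec:adapt}

Test~\eqref{eq:LR} uses $\Delta_0$ and $\Delta_1$. When they are not available, one can compare $p$-values. Let $\Psi_m$ be the distribution function of $\chi^2_m$, and note that $m_k=\operatorname{rank}(X^{(k)})$ almost surely.

\begin{proposition}\label{prop:pvalue}
For all $\Delta_0,\Delta_1>0$, the test $\wh T=\ind\{\Psi_{m_0}(S_0)\ge\Psi_{m_1}(S_1)\}$ satisfies
\[
\sup_{\cH_0}\Prob[\wh T=1]\le e^{-\cE_1/24},\qquad\sup_{\cH_1}\Prob[\wh T=0]\le e^{-\cE_0/24}.
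\]
\end{proposition}

This improves on~\cite[Theorem~1]{ONJR}, where both errors depend on $\max\{m_0,m_1\}$.

\begin{remark}
No single test attains the exponent $\cE_0+\cE_1$ for all pairs of separations. Fix the covariances, and suppose by symmetry that the test outputs $1$ with probability at least $1/2$ when $\theta_0=\theta_1=\theta^*$. As $\Delta_1\to0$, its worst-case type I error has lower limit at least $1/2$, whatever $\Delta_0$ is. On the other hand, $\cR\to0$ as $\Delta_0\to\infty$.
\end{remark}

Now let the noise in~\eqref{eq:model} have an unknown variance $\sigma_k^2>0$, and redefine $D_k:=\|\bSigma_k^{1/2}(\theta_k-\theta^*)\|^2/\sigma_k^2$. Let $\wt\cR$ be the minimax risk, with suprema also taken over $\sigma_0,\sigma_1$. For $n_k<2r_k$, the adaptive test of~\cite{ONJR} assumes that the labels can be resampled on the same design. The next theorem shows what is possible without this assumption.

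\begin{theorem}\label{th:variance}
Let $\wt\cE_k:=(1-r_k/n_k)_+\,\cE_k$. Then
\[
\tfrac12\exp\big(-6(\wt\cE_0+\wt\cE_1)\big)\le\wt\cR\le\exp\big(-(\wt\cE_0+\wt\cE_1)/2304\big).
\]
If $n_0\le r_0$ and $n_1\le r_1$, then $\wt\cR=1$ for all $\Delta_0,\Delta_1$.
\end{theorem}

So resampling is unnecessary once $n_k$ exceeds $r_k$ by a constant factor, whereas some additional information is indispensable when $n_k\le r_k$ for both $k$. In this setting we determine only the order of the exponent.

\subsection{Lower bound}\label{sec:lower}

We outline the proof of the lower bound in~\eqref{eq:main}, looking at one sample. The problem is invariant under all linear changes of the covariates. The general linear group is not amenable, however, so one cannot restrict attention to tests with this invariance. The triangular group is amenable, and it reduces the data to the squared coordinates of the residual in the Gram--Schmidt basis of the design. Their sum is $S$. Their vector of proportions $\omega$ may carry further information, and we look for a prior that hides it.

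If $n\le r$, a single parameter value hides $\omega$ completely. If $n>r\ge2$, no prior does. In this case we use that the law of the data is a mixture over a latent integer $K$. For each value $K=i$, we construct a prior $\mu_i$ that hides $\omega$ exactly. These priors are mixtures of M\"obius images of a Dirichlet law, which gives
\[
\KL(\mu_i\|\mu_{i'})=O\Big(r\log^2\frac{n+2i}{n+2i'}+1\Big).
\]
Only the values of $K$ that are typical \emph{when test~\eqref{eq:LR} errs} matter. A log-concavity argument shows that, in this situation, $\log(n+2K)$ has variance $O(1/r)$. The two factors of $r$ cancel, so a single prior costs only a constant factor.

\appendix

\section{Proofs for upper bounds}

When dealing with one sample we drop the index $k$ and write
\[
e=Y-X\theta^*,\qquad t=S/2,\qquad a=n/2,\qquad b=m/2,\qquad\rho=\Delta/(1+\Delta).
\]
Let $p$ and $q$ be the densities of $t$ at $D=0$ and at $D=\Delta$. The case $D=0$ is called the \emph{null} case, and $\E_\circ$ denotes expectation when both samples are null.

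\subsection{Law of the scores and risk of the basic test}\label{app:law}

Given $X$, the score $S$ is noncentral chi-squared with $m$ degrees of freedom and noncentrality $\|X(\theta-\theta^*)\|^2\sim D\chi^2_n$. The remainder $\|e\|^2-S\sim\chi^2_{n-m}$ is independent of $(X,\bPi_Xe)$. The Poisson representation of the noncentral law gives
\begin{equation}\label{eq:mixture}
G\sim\Gam(a),\qquad K\,|\,G\sim\operatorname{Poisson}(DG),\qquad t\,|\,K\sim\Gam(b+K).
\end{equation}
In particular, $t$ is stochastically increasing in $D$. At $D=\Delta$,
\[
\Prob[K=i]=(1-\rho)^a\frac{(a)_i\rho^i}{i!},\qquad\E K=a\Delta,\qquad\Var K=a\Delta(1+\Delta),
\]
and therefore
\begin{equation}\label{eq:L}
L(t):=\frac{q(t)}{p(t)}=(1-\rho)^a\sum_{i\ge0}c_i(\rho t)^i=\Lambda(2t),\qquad c_i:=\frac{(a)_i}{(b)_i\,i!}.
\end{equation}
Since $L$ is increasing, the errors of~\eqref{eq:LR} are largest at $D_k=\Delta_k$. There they sum to
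\[
\E_\circ[L_1\ind\{L_0\ge L_1\}]+\E_\circ[L_0\ind\{L_0<L_1\}]=\E_\circ\min\{L_0,L_1\}=\cB.
\]
By the Neyman--Pearson lemma, no test based on $(S_0,S_1)$ does better. Hence $\cR\le\cB$.

\subsection{Upper bound in Theorem~\ref{th:exponent} and proof of Proposition~\ref{prop:pvalue}}\label{app:chernoff}

For $0\le\lambda\le1/2$, representation~\eqref{eq:mixture} gives
\[
\E_pe^{\lambda t}\,\E_qe^{-\lambda t}=(1-\lambda^2)^{-b}\Big(1+\frac{\lambda\Delta}{1+\lambda}\Big)^{-a}\le\exp\Big(\frac43b\lambda^2-\frac23a\lambda\ell\Big).
\]
We used that $\log(1+s\Delta)\ge s\ell$ for $s\in[0,1]$. The choice $\lambda=\min\{1/2,a\ell/(4b)\}$ yields
\begin{equation}\label{eq:chernoff}
\E_pe^{\lambda t}\,\E_qe^{-\lambda t}\le e^{-a\lambda\ell/3}\le e^{-\cE/24}.
\end{equation}
By the Cauchy--Schwarz inequality, the squared affinity of $p$ and $q$ is at most the left-hand side. Thus $\cB\le\E_\circ\sqrt{L_0}\,\E_\circ\sqrt{L_1}\le e^{-(\cE_0+\cE_1)/48}$.

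Under $\cH_0$, the variable $S':=\Psi_{m_1}^{-1}(\Psi_{m_0}(S_0))$ is $\chi^2_{m_1}$ and independent of $S_1$. The test of Proposition~\ref{prop:pvalue} errs with probability $\Prob[S'\ge S_1]\le\E e^{\lambda(S'-S_1)/2}\le e^{-\cE_1/24}$, by~\eqref{eq:chernoff} and stochastic monotonicity. The other error is symmetric. \qed

\subsection{Proofs of Corollaries~\ref{cor:complexity} and~\ref{cor:sharp}}

The inequality $\cE\ge x$ is equivalent to $n\ge N(x):=\max\{x/\ell,\min\{x/\ell^2,\sqrt{rx}/\ell\}\}$. Also, $N(cx)\le cN(x)$ for $c\ge1$. Take $x=\log(1/\delta)$. If $n_k\ge48N_k$, then $\cE_k\ge48x$, so $\cR\le\delta$. If $n_k<N_k/20$ for both $k$, then $\cE_0+\cE_1<x/10$, so $\cR_{\bSigma}>\sqrt\delta/2\ge\delta$. This proves Corollary~\ref{cor:complexity}.

In Corollary~\ref{cor:sharp} we have $\Delta_k\to0$, so $\cR/\cB\to1$ by Theorem~\ref{th:main}. Since $\E K/\sqrt b\to z$ and $\Var K=o(b)$, the variable $(t-b)/\sqrt b$ converges in law to $\cN(0,1)$ under $p$ and to $\cN(z,1)$ under $q$. The distribution functions converge uniformly. As $L$ is increasing, for every $c>0$
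\[
\E_p(L-c)_+=\sup_x\big\{\Prob_q[t>x]-c\,\Prob_p[t>x]\big\}\longrightarrow\E(L_\infty-c)_+,
\]
where $L_\infty=e^{zZ-z^2/2}$ and $Z\sim\cN(0,1)$. These are convex functions of $c$, so their derivatives converge: $\Prob_p[L>c]\to\Prob[L_\infty>c]$ for almost every $c$. Both sides integrate to one over $c>0$, so the convergence holds in $L^1$ by Scheff\'e's lemma. Therefore $\cB=\int_0^\infty\Prob_\circ[L_0>c]\,\Prob_\circ[L_1>c]\,dc$ converges to the Bayes risk of testing $\cN((z_0,0),\Id_2)$ against $\cN((0,z_1),\Id_2)$. That risk is $2\Phi(-\frac12\sqrt{z_0^2+z_1^2})$. \qed

\section{Proof of Theorem~\ref{th:main}}

By translation we assume that $\theta^*=0$.

\subsection{Reduction to triangular invariants}\label{app:HS}

Let $o_1,\dots,o_m$ be the Gram--Schmidt orthonormalization of the columns of $X$, skipping dependent columns. Put
\[
u_j=o_j^\top e,\qquad\bt=(u_1^2/2,\dots,u_m^2/2)=t\,\omega,
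\]
where $\omega$ lies in the simplex. In the null case $t$ and $\omega$ are independent, and $\omega$ has the Dirichlet law $\Dir$ with all parameters equal to $1/2$.

For the lower bound, restrict $\bSigma$ to be supported on the first $r$ coordinates, so that $X\in\R^{n\times r}$. Both hypotheses are preserved by the maps $(X,e)\mapsto(OXU,Oe)$, applied separately to the two samples, with $O$ orthogonal and $U$ invertible upper triangular. This group is a product of compact and solvable groups, hence amenable. We use the Hunt--Stein theorem~\cite[Theorem~8.5.1 and Section~6.5]{LR}. It states that, in a dominated model invariant under such a group, for every test $\phi$ there is an invariant test $\phi'$ with
\[
\inf_g\E_{g\vartheta}\phi\le\E_\vartheta\phi'\le\sup_g\E_{g\vartheta}\phi\quad\text{for all parameters }\vartheta.
\]
Almost every $(X,e)$ is mapped by some group element to a pair in which $X$ is $\Id_m$ padded with zeros and $e=(|u_1|,\dots,|u_m|,\|e-\bPi_Xe\|,0,\dots,0)$; the last entries are absent if $n=m$. So it suffices to consider tests that depend on each sample through $(\bt,\|e\|^2-S)$. With unit noise variance, the second component is independent of $\bt$ and has a fixed law, so we discard it. We evaluate such tests at $\bSigma=\Id_r$, with a prior on the sphere $\|\theta\|^2=\Delta$ for the sample that $\theta^*$ does not fit.

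Call a sample \emph{simple} if $n\le r$ or $r=1$. For a simple sample take $\theta=(0,\dots,0,\sqrt\Delta)$. If $r=1$, then $\bt=t$. If $n\le r$, then $e\sim\cN(0,(1+\Delta)\Id_n)$ is independent of the first $n-1$ columns, and these determine $o_1,\dots,o_n$ up to signs. Hence the $u_j^2$ are i.i.d.\ with law $(1+\Delta)\chi_1^2$. In both cases the likelihood ratio of $\bt$ is $L(t)$. If both samples are simple, the Bayes risk is $\cB$, and so $\cR=\cB$.

In Sections~\ref{app:kernel}--\ref{app:info} we consider a sample with $n>r\ge2$. Thus $m=r$, $b\ge1$ and $a\ge b+1/2$.

\subsection{Likelihood ratio of the invariants}\label{app:kernel}

Let $a_j=(n-j+1)/2$. For $v_0\ge v_1\ge\dots\ge v_r=0$, define
\begin{equation}\label{eq:F}
F_v(\bt):=\prod_{j=1}^re^{t_jv_j}\,\hyp\big(a_j;\tfrac12;t_j(v_{j-1}-v_j)\big)=\sum_{i\ge0}F_{v,i}(\bt),
\end{equation}
where $F_{v,i}$ is the homogeneous part of degree $i$. Its coefficients are nonnegative, and $F_{xv,i}=x^iF_{v,i}$ for $x>0$. Let $\cV$ be the set of such sequences with $v_0=1$. To a vector $\theta$ with $\|\theta\|^2=\Delta$ we associate $v\in\cV$ by
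\[
\tau_j=\sum_{l>j}\theta_l^2,\qquad\rho v_j=\frac{\tau_j}{1+\tau_j},
\]
where $\theta_l$ now denotes a coordinate. Every $v\in\cV$ arises in this way, so a law on $\cV$ defines a prior on the sphere.

\begin{lemma}\label{lem:kernel}
The likelihood ratio of $\bt$ at $\theta$ is $L_v(\bt)=(1-\rho)^aF_v(\rho\bt)$.
\end{lemma}

\begin{proof}
Write $X=[o_1,\dots,o_r]R$. By Bartlett's decomposition, the entries of the upper triangular matrix $R$ are independent, with $R_{jj}\sim\chi_{2a_j}$ and $R_{jl}\sim\cN(0,1)$ for $l>j$. We have $u=R\theta+\xi$ with an independent $\xi\sim\cN(0,\Id_r)$. So the $u_j$ are independent, and $u_j$ has the law of $\theta_j\chi_{2a_j}+\sqrt{1+\tau_j}\,\cN(0,1)$. Apply~\eqref{eq:L} to $t_j/(1+\tau_j)$, with $(a,b,\Delta)$ replaced by $(a_j,1/2,\theta_j^2/(1+\tau_j))$, and then undo the scaling. The likelihood ratio of $t_j$ is
\[
\frac{(1+\tau_j)^{a_j-1/2}}{(1+\tau_{j-1})^{a_j}}\exp\Big(\frac{t_j\tau_j}{1+\tau_j}\Big)\,\hyp\Big(a_j;\frac12;\frac{t_j(\tau_{j-1}-\tau_j)}{(1+\tau_{j-1})(1+\tau_j)}\Big).
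\]
The last argument equals $\rho t_j(v_{j-1}-v_j)$. Since $a_j-1/2=a_{j+1}$, the prefactors telescope to $(1+\Delta)^{-a}$.
\end{proof}

Averaging $L_v(t\omega)$ over $\omega\sim\Dir$ must give $L(t)$. Comparing power series in $t$, we see that
\[
f_i(\omega|v):=F_{v,i}(\omega)/c_i
\]
is a probability density with respect to $\Dir$. Hence, under a prior $\mu$ on $\cV$, the likelihood ratio is
\begin{equation}\label{eq:J}
L_\mu(t\omega)=L(t)J(t,\omega),\qquad J(t,\omega):=\sum_{i\ge0}\pi(i|t)\int f_i(\omega|v)\,\mu(dv),
\end{equation}
where $\pi(i|t)\propto c_i(\rho t)^i$ is the conditional law of $K$ given $t$ in~\eqref{eq:mixture} at $D=\Delta$.

\subsection{Priors that hide the direction}

Let $v^\circ\in\cV$ be random with increments $(v^\circ_{j-1}-v^\circ_j)_{j\le r}\sim\Dir$. For $\eta\in\R$, consider the M\"obius map
\[
\varphi_\eta(x)=\frac{e^\eta x}{1-x+e^\eta x},\qquad x\in[0,1].
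\]
These maps satisfy $\varphi_\eta\circ\varphi_{\eta'}=\varphi_{\eta+\eta'}$. Let $\nu_\eta$ be the law of $(\varphi_\eta(v_j^\circ))_j$. Define the mixture
\[
\mu_i:=\E\,\nu_{\eta_i},\qquad\text{where }e^{-\eta_i}\sim\Bet(a-b,b+i).
\]

\begin{lemma}\label{lem:prior}
For all $i\ge0$ and all $\omega$, we have $\int f_i(\omega|v)\,\mu_i(dv)=1$.
\end{lemma}

\begin{proof}
Take independent $G\sim\Gam(a-b)$ and $G_1,\dots,G_r\sim\Gam(1/2)$. For $0\le j\le r$ put
\[
Z_j=G+\sum_{l>j}G_l,\qquad w_j=1-G/Z_j .
\]
The ratios $B_j=G_j/Z_{j-1}$ are independent, with $B_j\sim\Bet(1/2,a_j-1/2)$. Moreover,
\[
1-w_j=\prod_{l>j}(1-B_l),\qquad w_{j-1}-w_j=(1-w_j)B_j .
\]
Since $\E B_j^i=(1/2)_i/(a_j)_i$, we have $\E\,\hyp(a_j;\frac12;zB_j)=e^z$. The $j$-th factor of $F_w(\bt)$ depends only on $B_j,\dots,B_r$, and its average over $B_j$ is $e^{t_jw_j}e^{t_j(1-w_j)}=e^{t_j}$. Integrating out $B_1,B_2,\dots$ in this order gives $\E F_w(\bt)=e^{t_1+\dots+t_r}$. The terms of degree $i$ yield
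\begin{equation}\label{eq:degree}
\E\big[w_0^i\,F_{w/w_0,\,i}(\omega)\big]=1/i!\,.
\end{equation}
The variable $1-w_0\sim\Bet(a-b,b)$ is independent of $v_j^\circ:=\sum_{l>j}G_l/\sum_{l}G_l$, and
\[
\frac{w_j}{w_0}=\frac{v_j^\circ}{1-w_0+w_0v_j^\circ}=\varphi_\eta(v_j^\circ)\quad\text{with }e^{-\eta}=1-w_0 .
\]
We have $\E w_0^i=(b)_i/(a)_i$, and weighting by $w_0^i$ changes the law of $1-w_0$ to $\Bet(a-b,b+i)$. Thus~\eqref{eq:degree} says that $\int F_{v,i}(\omega)\,\mu_i(dv)=c_i$.
\end{proof}

Put $A(i)=\sum_{l=0}^{i-1}(a+l)^{-1}$ and $V(i)=\sum_{l=0}^{i-1}(a+l)^{-2}$.

\begin{lemma}\label{lem:KL}
For all $i,i'\ge0$, we have $\KL(\mu_i\|\mu_{i'})\le\frac{r-1}8\big\{(A(i)-A(i'))^2+|V(i)-V(i')|\big\}$.
\end{lemma}

\begin{proof}
The density of $\nu_0$ in $(v_1,\dots,v_{r-1})$ is proportional to $\prod_{j=1}^r(v_{j-1}-v_j)^{-1/2}$. The map $\varphi=\varphi_{-\eta}$ satisfies $\varphi(x)-\varphi(y)=(x-y)\sqrt{\varphi'(x)\varphi'(y)}$ and $\varphi'(0)\varphi'(1)=1$. A change of variables therefore gives
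\[
\frac{d\nu_\eta}{d\nu_0}(v)=\prod_{j=1}^{r-1}\sqrt{\varphi'(v_j)}=\prod_{j=1}^{r-1}\big((1-v_j)e^{\eta/2}+v_je^{-\eta/2}\big)^{-1}.
\]
The means $\E v_j^\circ=1-j/r$, for $1\le j\le r-1$, average to $1/2$. By Jensen's inequality,
\[
\KL(\nu_0\|\nu_\eta)\le(r-1)\log\cosh(\eta/2)\le(r-1)\eta^2/8.
\]
By the group property, $\KL(\nu_\eta\|\nu_{\eta'})\le(r-1)(\eta-\eta')^2/8$.

The product of independent $\Bet(a-b,b+l)$ and $\Bet(a+l,1)$ variables is $\Bet(a-b,b+l+1)$. We may thus couple the $\eta_i$ as $\eta_i=\eta_0+\sum_{l<i}\varepsilon_l/(a+l)$, with independent standard exponential variables $\varepsilon_l$. Then $\E(\eta_i-\eta_{i'})^2=(A(i)-A(i'))^2+|V(i)-V(i')|$. Joint convexity of $\KL$ concludes the proof.
\end{proof}

\subsection{The scores when the test errs}\label{app:M}

Let $M$ be the law with density $\min\{L_0,L_1\}/\cB$ with respect to the law of two null samples. Under $M$, the directions of the two samples keep their Dirichlet laws, and they are independent of each other and of the scores. Denote the quantities of the other sample by a bar; that sample is arbitrary. The marginal density of $t$ under $M$ is
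\begin{equation}\label{eq:marginal}
p(t)\,h(L(t))/\cB,\qquad h(x):=\E_\circ\min\{x,\bar L\}.
\end{equation}
The function $h$ is concave and nondecreasing, and $h(x)/x$ is nonincreasing.

\begin{lemma}\label{lem:h}
The function $y\mapsto\log h(e^y)$ is concave.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the distribution functions of $\bar S^{1/2}$ at misfit $0$ and $\bar\Delta$. The ratio $Q'(s)/P'(s)=\bar\Lambda(s^2)$ increases from $\bar\Lambda(0)$ to infinity. For $x\le\bar\Lambda(0)$ we have $h(x)=x$. For $x=\bar\Lambda(s^2)$ we have $h(x)=x(1-P(s))+Q(s)$ and $h'(x)=1-P(s)$, so
\[
\frac{xh'(x)}{h(x)}=\bigg(1+\frac{P'(s)/(1-P(s))}{Q'(s)/Q(s)}\bigg)^{-1}\le1 .
\]
It suffices to show that this is nonincreasing in $s$. The law $\chi_{\bar m}$ has a log-concave density, so $P'/(1-P)$ is nondecreasing. Next,
\[
Q(s)=\Prob\big[\|\xi+(\bar\Delta^{1/2}\chi_{\bar n},0,\dots,0)\|\le s\big],\qquad\xi\sim\cN(0,\Id_{\bar m}).
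\]
The pair $(\xi,\chi_{\bar n})$ has a log-concave density, and the constraint is jointly convex in $(\xi,\chi_{\bar n},s)$. Marginals of log-concave functions are log-concave~\cite{P}. Hence $Q$ is log-concave, and $Q'/Q$ is nonincreasing.
\end{proof}

Adjoin to $t\sim M$ a variable $K$ with conditional law $\pi(\cdot|t)$, and put $\kappa(t)=\E[K|t]=tL'(t)/L(t)$. Let $f$ be nondecreasing with at most linear growth. Then
\begin{equation}\label{eq:cov}
0\le t\frac{d}{dt}\E[f(K)|t]=\Cov(K,f(K)\,|\,t)\le\E\big[K\big(f(K)-f(K-1)\big)\,\big|\,t\big].
\end{equation}
The equality follows by differentiating $\pi(i|t)$. For the last inequality, note that
\[
\gamma(i):=\frac{(i+1)\pi(i+1|t)}{\pi(i|t)}=\rho t\,\frac{a+i}{b+i}
\]
is decreasing in $i$, and that $\E[\gamma(K)|t]=\kappa(t)$. Chebyshev's association inequality then gives $\E[Kf(K-1)|t]=\E[\gamma(K)f(K)|t]\le\kappa(t)\,\E[f(K)|t]$, as required.

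With $f(i)=i$, \eqref{eq:cov} reads $0\le t\kappa'(t)\le\kappa(t)$. So $\kappa$ is nondecreasing and $(\log L)'=\kappa/t$ is nonincreasing. Together with Lemma~\ref{lem:h}, this shows that $h(L(t))$ is log-concave. The density~\eqref{eq:marginal} is therefore $t^{b-1}$ times a log-concave function. We use two known inequalities for such densities:
\begin{equation}\label{eq:lc}
\Var(\log t)\le\psi'(b)\quad(b\ge1),\qquad\quad\Var g(t)\le\frac{\E[(tg'(t))^2]}{b-1}\quad(b>1,\ g\text{ smooth}).
\end{equation}
The first is proved in~\cite[Section~4]{BM}. The second is the Brascamp--Lieb inequality~\cite[Theorem~4.1]{BL}, since the negative log-density has second derivative at least $(b-1)/t^2$.

Finally, the ratio of~\eqref{eq:marginal} to $q$ is proportional to $h(L)/L$, which is nonincreasing in $t$. As $\kappa$ is nondecreasing,
\begin{equation}\label{eq:moments}
\E_M\kappa\le\E_qK=a\Delta,\qquad\E_M\kappa^2\le\E_qK^2=a^2\Delta^2+a\Delta(1+\Delta).
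\end{equation}

\subsection{Choice of the prior}\label{app:info}

We take $\mu:=\E_M\,\mu_K$, and let $J$ be as in~\eqref{eq:J}.

\begin{lemma}\label{lem:info}
The quantity $I:=-\E_M\log J(t,\omega)$ satisfies $I\le5/4$. If $\Delta\le1$, then also $I\le4\Delta$.
\end{lemma}

\begin{proof}
All expectations are under $M$.

\proofstep{1} Fix $t$, and generate $i\sim\pi(\cdot|t)$, then $v$, then $\omega\sim f_i(\cdot|v)\,\Dir$. If $v\sim\mu_i$, then $\omega\sim\Dir$ by Lemma~\ref{lem:prior}. If $v\sim\mu$, then $\omega\sim J(t,\cdot)\,\Dir$. Let $K'$ be an independent copy of $K$. By data processing and convexity,
\[
I=\E\,\KL\big(\Dir\,\|\,J(t,\cdot)\,\Dir\big)\le\E\,\KL(\mu_K\|\mu)\le\E\,\KL(\mu_K\|\mu_{K'}).
\]
Put $g(t)=\E[A(K)|t]$. Lemma~\ref{lem:KL} and the law of total variance give $I\le(2T_1+2T_2+T_3)/8$, where
\[
T_1=(r-1)\,\E\Var(A(K)|t),\qquad T_2=(r-1)\Var g(t),\qquad T_3=(r-1)\,\E|V(K)-V(K')|.
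\]
Apply~\eqref{eq:cov} with $f=A$. Since $A$ is increasing and $(1/a)$-Lipschitz, and $a\ge1$,
\begin{equation}\label{eq:gprime}
a\Var(A(K)|t)\le\Cov(K,A(K)|t)=tg'(t)\le\E\Big[\frac K{a+K-1}\,\Big|\,t\Big]\le\min\Big\{1,\frac{\kappa(t)}a\Big\}.
\end{equation}

\proofstep{2} Convexity of $y^{-2}$ gives $\psi'(x)\le1/(x-1/2)$ for $x>1/2$. As $r-1=2b-1$ and $a>b$, each of $(r-1)/a$, $(r-1)\psi'(b)$ and $(r-1)\psi'(a)$ is at most $2$. By~\eqref{eq:gprime}, $T_1\le2$. By~\eqref{eq:gprime} again, $g$ is a $1$-Lipschitz function of $\log t$, so $T_2\le2$ by~\eqref{eq:lc}. Since $0\le V\le\psi'(a)$, we have $T_3\le2$. Hence $I\le5/4$.

\proofstep{3} Let $\Delta\le1$. By~\eqref{eq:moments} and~\eqref{eq:gprime}, $T_1\le2\Delta$. Since $V(i)\le i/a^2$, we have $T_3\le4\Delta$. If $r=2$, then $T_2\le\E g^2\le\E\kappa^2/a^2$. If $r\ge3$, then $(r-1)/(b-1)\le4$, and~\eqref{eq:lc} gives $T_2\le4\,\E\kappa^2/a^2$. Using~\eqref{eq:moments} and $a\ge3/2$, we get $T_2\le10\Delta$ in both cases. Hence $I\le28\Delta/8\le4\Delta$.
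\end{proof}

\subsection{Proof of the lower bound in~\eqref{eq:main}}

Use the prior of Section~\ref{app:info} for each sample that is not simple. For a simple sample, use the point prior of Section~\ref{app:HS}, for which $J\equiv1$ and $I=0$. The Bayes risk of the reduced problem gives
\[
\cR\ge\E_\circ\min\{L_0J_0,L_1J_1\}\ge\cB\;\E_M\min\{J_0,J_1\}.
\]
We have $\E_MJ_k=1$ and $\min\{J_0,J_1\}\ge J_0J_1/(J_0+J_1)$. Two applications of Jensen's inequality yield
\[
\log\E_M\min\{J_0,J_1\}\ge-I_0-I_1-\log\E_M(J_0+J_1)\ge-\tfrac52-\log2>-\log25 .
\]
Also, $\min\{J_0,J_1\}\ge1-(1-J_0)_+-(1-J_1)_+$. By Pinsker's and Jensen's inequalities, $\E_M(1-J_k)_+\le\sqrt{I_k/2}$, which is at most $\sqrt{2\Delta_k}$ when $\Delta_k\le1$. If some $\Delta_k>1$, the second term of the maximum in~\eqref{eq:main} is negative. This proves~\eqref{eq:main}.

\subsection{Strict inequality}

It remains to show that $\cR<\cB$ if one sample is not simple. Say that it is sample $0$, drop its index, and mark sample $1$ with a bar.

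\proofstep{1} \emph{A saddle point.} Consider the payoff $\E_\circ[\phi\bar L+(1-\phi)L_\mu]$, where $\phi(\bt,\bar t)\in[0,1]$ is a test and $\mu$ is a law on $\cV$. Tests form a weak-$*$ compact convex set, and laws on $\cV$ form a weakly compact convex set. The payoff is affine and continuous in each argument, because $v\mapsto L_v$ is continuous in $L^1$ by Scheff\'e's lemma. By the minimax theorem there is a saddle point $(\phi^*,\mu^*)$. Since $\bar L$ has no atoms, $\phi^*=\ind\{L_{\mu^*}\ge\bar L\}$ almost everywhere, and the value of the game is $\E_\circ h(L_{\mu^*})$.

\proofstep{2} \emph{The value bounds $\cR$.} For any covariance of rank $r$ in $\R^d$, the columns retained by Gram--Schmidt form a standard Gaussian $n\times r$ matrix multiplied on the right by a fixed invertible upper triangular matrix. So $u$ has the law of $R\theta+\xi$ from Lemma~\ref{lem:kernel}, for some $\theta$ with $\|\theta\|^2=D$. As a function of $u$, each $L_v$ is an average of functions $\prod_j\cosh(u_jy_j)e^{-y_j^2/2}$, hence even and convex. Thus $\{u:L_{\mu^*}<x\}$ is a symmetric convex set. By Anderson's inequality~\cite{A}, the standard Gaussian measure of a translate of such a set does not increase as the translation vector is scaled up. Conditioning on $R$, we see that the type II error of $\phi^*$ is largest at $D=\Delta$. Its type I error is largest at $\bar D=\bar\Delta$ by stochastic monotonicity. Jensen's inequality over $\omega$ now gives
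\[
\cR\le\E_\circ h(L_{\mu^*}(t\omega))\le\E_\circ h(L(t))=\cB .
\]

\proofstep{3} \emph{Equality is impossible.} The function $h$ is strictly concave on $[\bar L(0),\infty)$. If $\cR=\cB$, then $L_{\mu^*}(t\omega)=L(t)$ for almost all $\omega$ and almost all large $t$. By analyticity,
\begin{equation}\label{eq:radial}
\E_{v\sim\mu^*}F_{v,i}(\bt)=c_i(t_1+\dots+t_r)^i\quad\text{for all }i.
\end{equation}
The coefficient of $t_j$ in $F_v$ is $\zeta_j:=(n-j+1)v_{j-1}-(n-j)v_j$, and $\sum_j\zeta_j=n$. The coefficient of $t_jt_r$ is $\zeta_j\zeta_r$ for $j<r$, and that of $t_r^2$ is $\zeta_r^2(a_r+1)/(6a_r)$. So~\eqref{eq:radial} forces
\[
\E\zeta_r=\frac nr,\qquad\E\zeta_j\zeta_r=2c_2\quad(j<r),\qquad\E\zeta_r^2=2c_2\,\frac{3(n-r+1)}{n-r+3},\qquad2c_2=\frac{n(n+2)}{r(r+2)}.
\]
Substituting these into $n\,\E\zeta_r=\sum_j\E\zeta_j\zeta_r$ gives
\[
\frac{n(r+2)}{n+2}=r+\frac{2(n-r)}{n-r+3},\qquad\text{that is,}\qquad\frac{n-r}{n+2}=\frac{n-r}{n-r+3}.
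\]
This requires $n=r$ or $r=1$, a contradiction. \qed

\section{Lower bound in Theorem~\ref{th:exponent}}\label{app:known}

After a change of basis in each sample, we may assume that $\bSigma=\Id_r$ and $\theta^*=0$. Given a prior on $\{\|\theta\|^2=\Delta\}$, let $\alpha$ be the affinity between the resulting law of $(X,Y)$ and its null law. Le Cam's inequality $\int\min\{p,q\}\ge\frac12(\int\sqrt{pq})^2$ gives $\cR_{\bSigma}\ge\frac12\alpha_0^2\alpha_1^2$. It suffices to find a prior with $\alpha^2\ge e^{-5\cE}$.

A point prior gives $\alpha=\E e^{-\|X\theta\|^2/8}=(1+\Delta/4)^{-n/2}$, so $\alpha^2\ge e^{-n\ell}$. This is enough if $\cE=n\ell$. It is also enough if $\Delta>1/4$, since then $\ell>1/5$ and $n\ell\le5\cE$.

For $\Delta\le1/4$, let $\theta$ be uniform on $\{\pm\sqrt{\Delta/r}\}^r$, and let $\mathcal L$ be the likelihood ratio of the mixture. H\"older's inequality gives $\alpha^2\ge1/\E_\circ\mathcal L^2$. Let $\theta'$ be an independent copy of $\theta$, and put $x=\langle\theta,\theta'\rangle$. Then
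\[
\E_\circ\mathcal L^2=\E e^{\langle X\theta,X\theta'\rangle}=\E\big[(1-x-\Delta)(1-x+\Delta)\big]^{-n/2}\le e^{2n\Delta^2}\,\E e^{nx}\le\exp\Big(2n\Delta^2+\frac{n^2\Delta^2}{2r}\Big).
\]
We used $-\log(1-y)\le y+y^2$ for $|y|\le1/2$, and Hoeffding's lemma. Since $m\le n$, $m\le r$ and $\Delta^2\le2\ell^2$, the exponent is at most $5n^2\ell^2/m$. \qed

\section{Proof of Theorem~\ref{th:variance}}

Note that $\wt\cE=(n-r)\,\ell\min\{1,n\ell/r\}$ when $n>r$.

\proofstep{1} \emph{Upper bound.} We ignore any sample with $n\le r$, giving it the likelihood ratio $1$. For $n>r$, put $\beta=a-b\ge1/2$ and $W=-\log(1-S/\|e\|^2)$. By~\eqref{eq:mixture}, $e^{-W}\,|\,K\sim\Bet(\beta,b+K)$, whatever the noise variance. So $W$ is stochastically increasing in $D$, and its likelihood ratio at $D=\Delta$ is increasing. Consider the test that compares the two likelihood ratios of $W$. As in Sections~\ref{app:law} and~\ref{app:chernoff}, it suffices to find $\lambda$ with
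\begin{equation}\label{eq:goal}
\E_pe^{\lambda W}\,\E_qe^{-\lambda W}\le e^{-\wt\cE/1152},
\end{equation}
where $p$ and $q$ now denote the laws of $W$ at $D=0$ and at $D=\Delta$.

Let $0<\lambda\le\beta/2$. The moments of the beta law and Euler's transformation of ${}_2F_1$ give
\[
\frac{\E_qe^{-\lambda W}}{\E_pe^{-\lambda W}}=\E\frac{(a)_K}{(a+\lambda)_K}=(1-\rho)^a\,{}_2F_1(a,a;a+\lambda;\rho)=(1-\rho)^\lambda\,{}_2F_1(\lambda,\lambda;a+\lambda;\rho).
\]
As $\lambda\le a$, we have $(\lambda+i)^2\le(\lambda/2+i)(a+\lambda+i)$ for all $i\ge0$. Comparing coefficients, the last hypergeometric series is at most $(1-\rho)^{-\lambda/2}$. The displayed ratio is therefore at most $e^{-\lambda\ell/2}$.

Next, $s\mapsto\log\E_pe^{sW}$ has second derivative $\psi'(\beta-s)-\psi'(a-s)$. For $y\ge1/4$ we have $|\psi''(y)|\le y^{-2}+2y^{-3}\le9y^{-2}$. So for $|s|\le\beta/2$ this second derivative is at most
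\[
\int_{\beta/2}^{\beta/2+b}9y^{-2}\,dy\le\frac{36b}{a\beta}.
\]
The left-hand side of~\eqref{eq:goal} is thus at most $\exp(36b\lambda^2/(a\beta)-\lambda\ell/2)$. Taking $\lambda=\frac\beta{144}\min\{1,a\ell/b\}$ bounds it by $e^{-\lambda\ell/4}=e^{-\wt\cE/1152}$.

\proofstep{2} \emph{Reduction for the lower bound.} The argument of Section~\ref{app:HS} reduces each sample to $(\bt,\|e\|^2-S)$. Take $\bSigma=\Id_r$. Use $\sigma^2=1$ in the null case, and $\|\theta\|^2=\rho$, $\sigma^2=1-\rho$ otherwise. Then $D=\Delta$, and $e\sim\cN(0,\Id_n)$ in both cases. Let $\alpha$ be the affinity between the two resulting laws of the reduced data. As in Appendix~\ref{app:known}, it suffices to find a prior with $\alpha^2\ge e^{-6\wt\cE}$.

If $n\le r$, put $\theta$ on the last coordinate. As in Section~\ref{app:HS}, the $u_j^2$ are then i.i.d.\ $\chi_1^2$ in both cases, so the two laws coincide. If this holds for both samples, then $\wt\cR=1$.

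\proofstep{3} \emph{The case $n>r$.} Put $r'=\min\{r,n-r\}$, $j=r-r'$ and $n'=n-j$. Then $n'\le2(n-r)$ and $n'/r'\le2n/r$. Let $\theta$ be supported on the last $r'$ coordinates. The first $j$ columns of $X$ are independent of the other columns and of $e$. Condition on them, and rotate $\R^n$ so that $o_1,\dots,o_j$ become the first coordinate vectors. The variables $u_1,\dots,u_j$ are i.i.d.\ $\cN(0,1)$ in both cases. The rest of the reduced data is a function of an independent sample of size $n'$ from the same regression model in dimension $r'$. So $\alpha$ is at least the affinity for that sample.

For a point prior, one observation has affinity $(1-\rho)^{1/4}(1-\rho/4)^{-1/2}$. Hence $\alpha^2\ge e^{-n'\ell/2}\ge e^{-(n-r)\ell}$. This is enough if $n\ell\ge r$ or if $\Delta>1$.

For $\Delta\le1$, we have $\rho\le1/2$. Take $\theta$ uniform on $\{\pm\sqrt{\rho/r'}\}^{r'}$. For one observation, the null expectation of the product of the likelihood ratios at $\theta$ and $\theta'$ is $(1-x)^{-1}$, where $x=\langle\theta,\theta'\rangle$; this follows from Mehler's formula. Since $\rho\le\ell$,
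\[
\alpha^{-2}\le\E(1-x)^{-n'}\le\exp\Big(n'\rho^2+\frac{n'^2\rho^2}{2r'}\Big)\le\exp\Big(\frac{6(n-r)n\ell^2}r\Big).
\]
This gives $\alpha^2\ge e^{-6\wt\cE}$ in the remaining case. \qed

\end{document}
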